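\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\Ms}{\mathcal M^{s}}
\newcommand{\Mr}{\mathcal M^{\mathrm{reg}}}
\newcommand{\ep}{\epsilon}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[The hyperk\"ahler conjecture for NHYM bundles]{On the hyperk\"ahler conjecture for non-Hermitian Yang-Mills bundles}
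\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C07, 53C26, 32G13}
\keywords{non-Hermitian Yang-Mills connection, hyperk\"ahler metric, moduli space, complex instanton}

\begin{abstract}
Kaledin and Verbitsky conjectured that the natural holomorphic $2$-form on the moduli space of stable non-Hermitian Yang-Mills connections comes from a hyperk\"ahler metric. We show that this fails on every compact K\"ahler surface and on every projective manifold of dimension at least three, for every K\"ahler metric. Among projective manifolds the conjecture therefore holds exactly for curves. On every projective manifold of dimension at least four, some of these moduli spaces even have generically smooth components of odd complex dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$, and let $E$ be a smooth complex vector bundle on $X$. Consider the equations
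\begin{equation}\label{NHYM}
F_D^{2,0}=F_D^{0,2}=0,\qquad \sqrt{-1}\Lambda_\omega F_D=\lambda\,\mathrm{Id}_E
\end{equation}
for a connection $D$ on $E$, where the constant $\lambda$ is determined by the slope of $E$. Their solutions are the non-Hermitian Yang-Mills (NHYM) connections. A solution which preserves some Hermitian metric is Hermitian Yang-Mills (HYM).

Two classes of solutions are well understood. By Donaldson (\cite{Don1}) and Uhlenbeck-Yau (\cite{UY}), irreducible HYM connections correspond to stable holomorphic bundles. By Hitchin (\cite{Hit}), Donaldson (\cite{Don2}), Corlette (\cite{Cor}) and Simpson (\cite{Sim}), irreducible flat connections correspond to stable Higgs bundles with vanishing Chern classes. The second correspondence makes the moduli space of flat connections hyperk\"ahler (\cite{Hit,Fuj}).

Kaledin and Verbitsky (\cite{KV}) proposed NHYM connections as the way to carry this picture over to arbitrary Chern classes. Let $\Ms=\Ms(E)$ be the moduli space of NHYM connections whose $(0,1)$-part is a stable holomorphic structure. It is a complex space, with a holomorphic map $\pi$ to the moduli space $\Ms_0$ of stable bundles. We write $\Mr$ for the set of points $[D]$ such that $\Ms$ is nonsingular at $[D]$ and $\Ms_0$ is nonsingular at $\pi[D]$. The formula
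\begin{equation}\label{Omega}
\Omega(a,b)=\int_X\tr(a\wedge b)\wedge\omega^{n-1}
\end{equation}
defines a closed holomorphic $2$-form on $\Mr$.

\begin{conj}[{\cite[Conjecture 8.1]{KV}}]\label{conj}
The moduli space $\Ms$ has a hyperk\"ahler metric whose associated holomorphic symplectic form is $\Omega$.
\end{conj}

Since $\Ms$ may be singular, we ask for the metric only on $\Mr$. Near its HYM points, $\Mr$ is the complexification of a K\"ahler manifold (\cite{KV}), and such a complexification is hyperk\"ahler near the real locus by Feix (\cite{Feix}) and Kaledin (\cite{Kal}). The content of the conjecture is thus global.

Kaledin and Verbitsky suggested a proof by hyperk\"ahler reduction, in which the zeros of the real moment map correspond to harmonic metrics. The existence of these metrics was their Conjecture 8.7, and it was established by Pan-Shen-Zhang (\cite{PSZ}). Using this result, Wang (\cite{Wang}) constructed a Hermitian metric on the unobstructed part of $\Ms$ and an almost hypercomplex structure near the HYM points. That paper also explains why the reduction does not apply directly, but it does not decide Conjecture \ref{conj}. Ren (\cite{Ren}) answered Questions 8.8 and 8.10 of \cite{KV} in the negative by explicit examples on certain quotients of products of curves. In these examples a fibre of $\pi$ has components of different dimensions.

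Our main result is that Conjecture \ref{conj} is false, and that no special choice of the manifold or the metric is needed.

\begin{thm}\label{thm:A}
Let $(X,\omega)$ be a compact K\"ahler surface, or a projective manifold of dimension $n\geq3$ with an arbitrary K\"ahler metric. Then there are a bundle $E$ with $c_1(E)=0$ and a connected component $N$ of $\Mr(E)$ such that $N$ contains HYM connections and $\Omega$ degenerates along a nonempty divisor of $N$. If $X$ is a surface, $E$ can be any bundle of rank two with $c_1(E)=0$ and $c_2(E)$ sufficiently large.
\end{thm}

On a curve, NHYM connections are projectively flat and the conjecture is classical (\cite{Hit,Don2,Cor}). So we get a complete answer in the projective case.

\begin{cor}
Let $X$ be a projective manifold of positive dimension with a K\"ahler metric. Conjecture \ref{conj} holds for all bundles on $X$ if and only if $X$ is a curve.
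\end{cor}

Projectivity cannot be dropped for $n\geq3$. A very general torus of such a dimension has no nonzero Hodge classes of degree $2$ or $4$. Its stable bundles are therefore flat line bundles, and the conjecture holds there.

One might still hope for a hyperk\"ahler metric on a dense open subset, or for one unrelated to $\Omega$. In higher dimensions these weaker statements fail too.

\begin{thm}\label{thm:B}
Let $X$ be a projective manifold of dimension $n$ with a K\"ahler metric.
\begin{enumerate}
\item If $n\geq3$, then for some $E$ with $c_1(E)=0$ the form $\Omega$ is degenerate at every point of a connected component of $\Mr(E)$.
\item If $n\geq4$, then for some $E$ with $c_1(E)=0$ the manifold $\Mr(E)$ has a connected component of odd complex dimension.
\end{enumerate}
\end{thm}

On a surface, $\Omega$ degenerates when a certain non-self-adjoint Laplacian has a kernel. We find an $\mathrm{SL}(2,\C)$-instanton on $\R^4$ for which this happens, by allowing complex weights in the 't Hooft ansatz (\cite{CF,JNR}). We then graft a holomorphic family of such instantons onto $X$ by the method of Taubes (\cite{Tau,DK}). The maximum principle in the parameter shows that a kernel survives. In higher dimensions we show that every normal singular point of $\Ms_0$ forces $\Omega$ to degenerate at nearby points of $\Mr$. We produce the required singularities on any $X$ by taking syzygies.

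Section \ref{sec:pre} contains the two criteria for degeneracy. Section \ref{sec:inst} treats the complex instantons and Section \ref{sec:glue} the gluing. In Section \ref{sec:high} we construct stable bundles with prescribed deformation spaces. The theorems are proved in Section \ref{sec:proof}.

\section{Preliminary}\label{sec:pre}

We write $D=D'+D''$ for the decomposition into types $(1,0)$ and $(0,1)$, $\End_0$ for trace-free endomorphisms, and $\cA^k$, $\cA^{p,q}$ for spaces of smooth complex forms. Stability is slope stability with respect to $\omega$. The spaces $\Ms$ and $\Ms_0$ carry the possibly nonreduced structures given by Kuranishi slices. Points of $\Mr$ are then smooth for the reduced structures as well. The Zariski tangent space of $\Ms$ at $[D]$ is
\begin{equation}\label{tangent}
\{a\in\cA^1(\End E):(Da)^{2,0}=(Da)^{0,2}=0,\ \Lambda_\omega Da=0\}\,/\,D\cA^0(\End E).
\end{equation}
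A slice lies in a finite-dimensional complex manifold of connections, and \eqref{Omega} is a holomorphic form on that manifold. At an HYM point, \eqref{tangent} is the sum of the spaces of harmonic $(1,0)$- and $(0,1)$-forms, and $\Omega$ is a nonzero multiple of the $L^2$ pairing between them. So $\Omega$ is nondegenerate at the HYM points of $\Mr$.

\subsection{The moduli space near an HYM connection}

The next statement is due to Kaledin and Verbitsky (\cite[Proposition 2.19]{KV}). We recall the proof.

\begin{prop}\label{p:product}
Let $\cE$ be a stable bundle with HYM connection $D_0$ and Kuranishi space $(K,0)$. Then $(\Ms,[D_0])\simeq(K\times\overline K,0)$. Here $\pi$ is the first projection, its fibres are isotropic for $\Omega$, and the diagonal consists of HYM connections.
\end{prop}

\begin{proof}
Let $\mathcal G$ be a Sobolev completion of the complex gauge group modulo constants, and let $D_0''+\theta(s)$, $s\in K$, be the Kuranishi family. The germ of the space of integrable $(0,1)$-operators is $\mathcal G\times K$. By taking adjoints, that of integrable $(1,0)$-operators is $\mathcal G\times\overline K$. Modulo $\mathcal G$, the connections near $D_0$ with curvature of type $(1,1)$ are therefore
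\[
D_0''+\theta(s)+g^{-1}\circ(D_0'-\theta(s')^*)\circ g,\qquad (g,s,s')\in\mathcal G\times K\times\overline K.
\]
The trace of $\sqrt{-1}\Lambda_\omega F-\lambda\,\mathrm{Id}$ has integral zero. The derivative of this expression in $g$ at the base point is $\sqrt{-1}\Lambda_\omega D_0''D_0'$. Since $\cE$ is simple, it maps the Lie algebra of $\mathcal G$ isomorphically onto the endomorphisms whose trace has integral zero. The implicit function theorem gives $g$ as a holomorphic function on $K\times\overline K$. For $s=s'$ the same argument produces a solution among Hermitian metrics, so the connection is HYM. Along a fibre of $\pi$ the variations have type $(1,0)$, and \eqref{Omega} vanishes on them.
\end{proof}

Our first criterion is a variant of Nobile's theorem on the Nash blow-up (\cite{Nob}).

\begin{lem}\label{l:volume}
Let $(Z,0)\subset(\C^N,0)$ be a normal germ of dimension $m$, and let $\Theta$ be a holomorphic $m$-form on $(\C^N,0)$. If the pullback of $\Theta$ to $Z_{\mathrm{reg}}$ has no zeros, then $Z$ is smooth.
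\end{lem}

\begin{proof}
Write $\Theta=\sum_If_Idz_I$. On $Z_{\mathrm{reg}}$ we have $dz_I=h_I\Theta$, and the functions $h_I$ extend to $Z$ by normality. Since $\sum f_Ih_I=1$, some $h_I(0)$ is nonzero, say for $I=(1,\dots,m)$. Then $dz_1,\dots,dz_m$ is a coframe on $Z_{\mathrm{reg}}$ near $0$. Let $v_1,\dots,v_m$ be the dual frame. The functions $v_i(z_j)$ extend to $Z$, and then to $(\C^N,0)$. We obtain ambient vector fields which preserve the ideal of $Z$ and are linearly independent at $0$. Composing their flows gives an $m$-dimensional submanifold through $0$ inside $Z$. It equals $Z$ because $Z$ is irreducible.
\end{proof}

\subsection{NHYM connections on surfaces}

Let $n=2$ and $\lambda=0$. Then \eqref{NHYM} says that the self-dual part $F_D^+$ vanishes. Put $d_D^+a=(Da)^+$. We call $D$ \emph{unobstructed} if $d_D^+:\cA^1(\End_0E)\to\cA^+(\End_0E)$ is surjective. Equivalently, no nonzero element of $\cA^+(\End_0E)$ is $D$-closed. For any connection $D$, define
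\[
L_D=D'\Lambda_\omega D'':\cA^{2,0}(\End_0E)\to\cA^{2,0}(\End_0E).
\]
Up to a constant factor $L_D$ has the symbol of the Laplacian, so its index is zero.

\begin{lem}\label{l:criterion}
Let $[D]\in\Ms$ be unobstructed. Then $[D]\in\Mr$. If moreover $L_D$ is not invertible, then $\Omega$ is degenerate at $[D]$.
\end{lem}

\begin{proof}
The trace part of the equation $F^+=0$ is linear and the trace-free part has surjective derivative. So $\Ms$ is smooth at $[D]$. A holomorphic section of $\End_0E\otimes K_X$ is a $D$-closed self-dual form and hence vanishes. By Serre duality $H^2(\End_0E)=0$, so $\Ms_0$ is smooth at $\pi[D]$.

Suppose that $L_D\xi=0$ with $\xi\neq0$. Put $b=\Lambda_\omega D''\xi\in\cA^{1,0}(\End_0E)$, so that $b\wedge\omega=D\xi$. We have $D'b=0$, and $Db\wedge\omega=[F_D,\xi]=0$ for reasons of type. Thus $b$ defines a tangent vector. For every tangent vector $a$,
\[
\Omega(b,a)=\int_X\tr(D\xi\wedge a)=-\int_X\tr\big(\xi\wedge(Da)^{0,2}\big)=0.
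\]
If $b=Df$, then $D''f=0$, so $f$ is a constant scalar by stability. This would give $b=0$ and $D\xi=0$, which is excluded. Hence $b$ is nonzero in \eqref{tangent}.
\end{proof}

We will use the following test for stability twice.

\begin{lem}\label{l:stable}
Let $V$ be a stable bundle of rank two and degree zero with Hermitian-Einstein metric $H$, and let $Z\subset X$ be finite. Let $(V_j,H_j)$ be Hermitian holomorphic bundles of degree zero, smoothly identified with $V$ on open sets exhausting $X\setminus Z$. Assume that their metrics and Chern connections converge to those of $V$ locally uniformly on $X\setminus Z$, and that $\|\Lambda_\omega F_{H_j}\|_{L^1}\to0$. Then $V_j$ is stable for large $j$.
\end{lem}

\begin{proof}
Otherwise, along a subsequence, $V_j$ has a saturated subsheaf of rank one and nonnegative degree. Let $p_j\in L^2_1$ be the orthogonal projection onto it. The Chern-Weil formula gives
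\[
\|\bar\partial p_j\|_{L^2}^2\leq\int_X\tr(p_j\sqrt{-1}\Lambda_\omega F_{H_j})\frac{\omega^2}{2}\longrightarrow0.
\]
The $p_j$ are bounded and $H_j$-self-adjoint. So their full derivatives for the Chern connection of $V$ tend to zero in $L^2_{\mathrm{loc}}(X\setminus Z)$. A subsequence converges to a parallel projection of rank one. It extends across $Z$, which contradicts the stability of $V$.
\end{proof}

\section{Complex instantons on \texorpdfstring{$\R^4$}{R4}}\label{sec:inst}

On $\R^4=\C^2$ put
\[
\partial_{11}=\partial_{\bar z_1},\quad\partial_{21}=\partial_{\bar z_2},\quad\partial_{12}=-\partial_{z_2},\quad\partial_{22}=\partial_{z_1}.
\]
The indices $a,b,c$ and all Greek indices run over $\{1,2\}$ and are summed when repeated. The symbol $\ep$ is antisymmetric, with $\ep_{12}=\ep^{12}=1$. A connection $\nabla$ has $F^+=0$ exactly when $\ep^{ab}\nabla_{a\alpha}\nabla_{b\beta}$ is antisymmetric in $\alpha,\beta$. In that case
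\begin{equation}\label{box}
\ep^{ab}\nabla_{a\alpha}\nabla_{b\beta}=\ep_{\alpha\beta}\Box,\qquad 4\Box=\sum_{i=1}^4\nabla_{\partial/\partial x_i}^2,
\end{equation}
and for any parallel bilinear product
\begin{equation}\label{leibniz}
\Box(uv)=(\Box u)v+u\Box v+\ep^{ab}\ep^{\alpha\beta}(\nabla_{a\alpha}u)(\nabla_{b\beta}v).
\end{equation}

\subsection{A holomorphic family}

Let $U=\C\setminus(-\infty,0]$, and let $y_1=(0,0)$, $y_2=(1,0)$, $y_3=(3,0)$. For $t\in U$ set
\[
\phi=1+\sum_{i=1}^3\frac{w_i}{|z-y_i|^2},\qquad(w_1,w_2,w_3)=(3,2t,6t).
\]
Away from the $y_i$, the function $\phi$ is harmonic and takes values in $U$. Hence $\ell=\log\phi$ is defined and is holomorphic in $t$. On the trivial bundle over $\R^4\setminus\{y_i\}$ with frame $e_1,e_2$, define $\nabla=\nabla^t$ by
\begin{equation}\label{ansatz}
\nabla_{a\alpha}e_\beta=\ep_{\alpha\beta}\tau_a,\qquad\tau_a=\ep^{\gamma\delta}(\partial_{a\delta}\ell)e_\gamma.
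\end{equation}
Differentiating gives $\ep^{ab}\nabla_{a\alpha}\tau_b=\phi^{-1}(\Box\phi)e_\alpha=0$. Therefore $F^+=0$ and $\Box e_\alpha=0$.

We declare $f_\alpha=\phi^{1/2}e_\alpha$ to be a special unitary frame, and we regard it as independent of $t$. In this frame the connection matrix is $B(\ell)$, where
\[
B(h)=\begin{pmatrix}\frac12(\bar\partial h-\partial h)&h_{z_1}d\bar z_2-h_{z_2}d\bar z_1\\ h_{\bar z_2}dz_1-h_{\bar z_1}dz_2&\frac12(\partial h-\bar\partial h)\end{pmatrix}.
\]
It is trace-free, it is skew-Hermitian for $t=1$, and its $k$-th derivatives are $O(|z|^{-3-k})$ at infinity.

The singularities are removed as in the real case. Move $y_i$ to the origin and write $\phi=|z|^{-2}h$ with $h=w_i+|z|^2\phi_i$, where $\phi_i$ is smooth. Put
\[
q=\begin{pmatrix}z_1&-\bar z_2\\z_2&\bar z_1\end{pmatrix},\qquad g=q/|z|\in\mathrm{SU}(2).
\]
With the subscript $0$ denoting the trace-free part, $B(|z|^2)=-(q^*dq)_0=-|z|^2g^{-1}dg$. So $B(\ell)=g^{-1}dg+h^{-1}B(h)$. In the frame $fg^{-1}$ the connection matrix is
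\[
h^{-1}gB(h)g^{-1}=h^{-1}\big(qB(\phi_i)q^*-\phi_i(dq\,q^*)_0\big),
\]
which is smooth. We obtain a fixed $\mathrm{SU}(2)$-bundle $W$ on $\R^4$ with a holomorphic family of smooth $\mathrm{SL}(2,\C)$-connections $\nabla^t$, $t\in U$. The connection $\nabla^1$ is an ordinary 't Hooft instanton of charge three. The length of $e_\alpha$ is comparable to $|z-y_i|$ near $y_i$ and tends to $1$ at infinity. The parallel symplectic form $\langle\cdot,\cdot\rangle$ of $W$ identifies $\End_0W$ with $S^2W$.

The next lemma is the counterpart on $\R^4$ of the unobstructedness of 't Hooft bundles on $\mathbb P^3$ (\cite{Har}).

\begin{lem}\label{l:vanish}
For $t\in U$, every smooth $\nabla^t$-closed self-dual form with values in $\End_0W$ which tends to zero at infinity vanishes.
\end{lem}

\begin{proof}
We begin with a remark on scalar functions. Suppose that $\partial_{a\alpha}\kappa^\alpha=0$ away from the $y_i$, that $\kappa^\alpha=O(|z-y_i|^{-2})$ near $y_i$, and that $\kappa^\alpha\to0$ at infinity. Cutting off at distance $r$ from the $y_i$ produces an error $O(r)$, so the equation holds on $\R^4$ in the sense of distributions. By \eqref{box}, $\kappa^\alpha$ is harmonic on $\R^4$, and hence zero.

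A closed self-dual form annihilates the image of $d^+_\nabla$ on compactly supported forms. It is therefore a symmetric tensor $\sigma^{\alpha\beta}$ with values in $S^2W\subset W\otimes W$ such that $\nabla_{a\alpha}\sigma^{\alpha\beta}=0$. Contracting the second factor, put
\[
\chi^\alpha=\langle\sigma^{\alpha\beta},e_\beta\rangle\in W,\qquad\chi=\langle\chi^\alpha,e_\alpha\rangle\in\C.
\]
By \eqref{ansatz} and the symmetry of $\sigma$, we have $\nabla_{a\alpha}\chi^\alpha=0$. Then $\Box\chi^\alpha=0$ by \eqref{box}, and \eqref{leibniz} gives $\Box\chi=-\ep^{ab}\langle\nabla_{a\alpha}\chi^\alpha,\tau_b\rangle=0$. As $\chi$ is bounded and tends to zero at infinity, $\chi=0$.

It follows that $\chi^\alpha=\kappa^{\alpha\beta}e_\beta$ with $\kappa$ symmetric, and \eqref{ansatz} turns $\nabla_{a\alpha}\chi^\alpha=0$ into $\partial_{a\alpha}\kappa^{\alpha\beta}=0$. The remark gives $\chi^\alpha=0$. This in turn means that $\sigma^{\alpha\beta}=\kappa^{\alpha\beta\gamma\delta}e_\gamma\otimes e_\delta$ with $\kappa$ totally symmetric. So $\partial_{a\alpha}\kappa^{\alpha\beta\gamma\delta}=0$, and the remark gives $\sigma=0$.
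\end{proof}

\subsection{A decaying harmonic section}

Let $\Box_t$ be the operator \eqref{box} of $\nabla^t$ on $\End_0W$. For a unitary connection, the maximum principle excludes decaying solutions of $\Box s=0$. For complex weights they can exist.

\begin{prop}\label{p:kernel}
Let $t_0=(-7+\sqrt{-15})/8$. There is a nonzero smooth section $s$ of $\End_0W$ with $\Box_{t_0}s=0$ and $s=O(|z|^{-2})$ at infinity.
\end{prop}

\begin{proof}
Consider the linear system
\begin{equation}\label{flux}
u_i+\sum_{k\neq i}\frac{w_k(u_i-u_k)}{|y_i-y_k|^2}=0,\qquad i=1,2,3.
\end{equation}
After the rows are multiplied by $3$, $2$ and $6$, its determinant is
\[
\det\begin{pmatrix}3+8t&-6t&-2t\\-6&8+3t&-3t\\-2&-3t&8+3t\end{pmatrix}=48(4t^2+7t+4).
\]
This vanishes at $t=t_0$. Fix a nonzero solution $u$ for $t=t_0$, and put
\[
\eta=\sum_{i=1}^3\frac{w_iu_i}{|z-y_i|^2},\qquad v=\frac\eta\phi,\qquad j=\phi^2dv=\phi\,d\eta-\eta\,d\phi.
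\]
The form $j$ is nonzero, is coclosed away from the $y_i$, and is $O(|z|^{-3})$ at infinity. Let $\phi_i,\eta_i$ be the regular parts of $\phi,\eta$ at $y_i$. Near $y_i$,
\[
j=w_i(u_i\phi_i-\eta_i)\,d|z-y_i|^{-2}+O(|z-y_i|^{-2}).
\]
Equation \eqref{flux} says that $u_i\phi_i-\eta_i$ vanishes at $y_i$. Hence $j=O(|z-y_i|^{-2})$, and $j$ is coclosed on all of $\R^4$ as a distribution.

Put $J_a^\delta=\ep^{\delta\alpha}\phi^2\partial_{a\alpha}v$. Let $\Box^{-1}$ be convolution with the fundamental solution of the scalar operator $\Box$, and define
\[
\psi^{\gamma\delta}=\ep^{\gamma\beta}\ep^{ab}\partial_{b\beta}\Box^{-1}J_a^\delta.
\]
Since $\ep^{\gamma\beta}\partial_{c\gamma}\partial_{b\beta}=\ep_{cb}\Box$, we have $\partial_{c\gamma}\psi^{\gamma\delta}=J_c^\delta$. In particular $\psi\neq0$. The antisymmetric part of $\psi$ is a multiple of $d^*\Box^{-1}j=0$, so $\psi$ is symmetric. Moreover $\psi$ is the convolution of $j$ with a kernel of size $|z|^{-3}$. It is therefore $O(|z-y_i|^{-1})$ near $y_i$ and $O(|z|^{-2})$ at infinity.

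Let $s=\psi^{\gamma\delta}e_\gamma e_\delta\in S^2W$. We use \eqref{leibniz}, \eqref{ansatz}, $\Box e_\gamma=0$, and the fact that $\ep^{ab}\tau_a\tau_b=0$ in $S^2W$. Away from the $y_i$ they give
\begin{align*}
\Box s&=(\Box\psi^{\gamma\delta})e_\gamma e_\delta-2\ep^{ab}J_a^\delta\tau_be_\delta\\
&=\ep^{ab}\ep^{\gamma\beta}\big(\partial_{b\beta}J_a^\delta-2(\partial_{b\beta}\ell)J_a^\delta\big)e_\gamma e_\delta\\
&=\phi^2\ep^{\gamma\beta}\ep^{\delta\alpha}(\ep^{ab}\partial_{a\alpha}\partial_{b\beta}v)e_\gamma e_\delta
=\phi^2(\Box v)\,\ep^{\gamma\beta}\ep^{\delta\alpha}\ep_{\alpha\beta}\,e_\gamma e_\delta.
\end{align*}
The last coefficient is antisymmetric in $\gamma,\delta$, so $\Box s=0$. Finally $s$ is bounded near the $y_i$, so it extends to a smooth solution on $\R^4$.
\end{proof}

Given a weight $\rho$, we use the weighted H\"older norms
\begin{equation}\label{norm}
\|u\|_{k,\delta}=\sup_x\Big(\sum_{i\leq k}\rho(x)^{\delta+i}|\nabla^iu|(x)+\rho(x)^{\delta+k+\frac12}[\nabla^ku]_{\frac12,B(x,c\rho(x))}\Big),
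\end{equation}
where $c>0$ is small and fixed. We denote the corresponding spaces by $C^k_\delta$. On $\R^4$ we take $\rho=(1+|z|^2)^{1/2}$ and differentiate with the unitary connection given by $t=1$.

\begin{lem}\label{l:discrete}
The set $\Sigma$ of $t\in U$ for which $\Box_t:C^2_{3/2}\to C^0_{7/2}$ is not injective is closed and discrete in $U$, and it contains $t_0$.
\end{lem}

\begin{proof}
We have $4\Box\rho^{-3/2}\leq-\frac34\rho^{-7/2}$. By Kato's inequality, $\rho^{-3/2}$ is a barrier for $\Box_1$. The maximum principle, exhaustion by balls and the Schauder estimates then show that $\Box_1$ is an isomorphism. The first-order operator $\Box_t-\Box_1$ is compact between these spaces, because $\nabla^t-\nabla^1$ is $O(|z|^{-3})$ with the corresponding bounds on derivatives. The analytic Fredholm theorem gives the first assertion, and Proposition \ref{p:kernel} gives the second.
\end{proof}

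\section{The gluing construction on K\"ahler surfaces}\label{sec:glue}

In this section $(X,\omega)$ is a compact K\"ahler surface.

\subsection{The background bundle}

For polarized algebraic surfaces the next lemma is well known (\cite{HL}). Our proof follows the smoothing method of Artamkin (\cite{Art}).

\begin{lem}\label{l:background}
For every sufficiently large $k$ there is a stable bundle $\cE_0$ of rank two with trivial determinant, $c_2(\cE_0)=k$ and $H^0(\End_0\cE_0\otimes K_X)=0$.
\end{lem}

\begin{proof}
By Taubes (\cite{Tau}), every closed oriented Riemannian $4$-manifold carries an irreducible anti-self-dual $\mathrm{SU}(2)$-connection. So $X$ has a stable bundle $V$ of rank two with trivial determinant. Given a finite set $Z\subset X$ and lines $l_x\subset V_x$ for $x\in Z$, let $V_Z\subset V$ be the sheaf of sections whose value at each $x\in Z$ lies in $l_x$. Then $c_2(V_Z)=c_2(V)+|Z|$. The trace-free part of $\Ext^2(V_Z,V_Z)$ is dual to the space of sections of $\End_0V\otimes K_X$ which preserve all the $l_x$. Call $Z$ good if this space is zero.

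A nonzero trace-free endomorphism does not preserve every line. So good sets exist and can be chosen to avoid any given finite set. Take any $Z$ with $|Z|=k-c_2(V)$ which contains two disjoint good sets, and put $F=V_Z$. Then $Z$ and all the sets $Z\setminus\{x\}$ are good. As the trace is injective on $\Ext^2(F,F)$, the semiuniversal deformation of $F$ has a smooth base (\cite{BF}).

There is an exact sequence
\[
\Ext^1(F,F)\to\bigoplus_{x\in Z}\mathcal Ext^1(F,F)_x\xrightarrow{\ \sum d_x\ }H^2(\End V)\to\Ext^2(F,F)\to0.
\]
The map $d_x$ restricts a local deformation to a punctured ball about $x$ and applies the Mayer-Vietoris coboundary. It does not depend on the other points of $Z$. The cokernel has dimension $h^2(\cO_X)$ both for $Z$ and for $Z\setminus\{x\}$. So the image of $d_x$ lies in the sum of the other images, and $\Ext^1(F,F)$ surjects onto each single $\mathcal Ext^1(F,F)_x$.

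Near $x$, the sheaf $F\simeq\mathfrak m_x\oplus\cO$ is the cokernel of $(z_1,z_2,0):\cO\to\cO^3$. A deformation $F_\zeta$ over a disc is the cokernel of
\[
v_\zeta=(z_1+\zeta a,\ z_2+\zeta b,\ \zeta c),
\]
and its class in $\mathcal Ext^1(F,F)_x=\C^3$ is $(a,b,c)(0)$. By what we have shown, there is a global deformation with $c(0)\neq0$ at every $x\in Z$. For small $\zeta\neq0$ the sheaf $F_\zeta$ is then locally free, and $H^2(\End_0F_\zeta)=0$ by semicontinuity of $\Ext^2$.

It remains to check stability. Near $x$, the quotient metric on $F_\zeta$ has curvature at most $C|v_\zeta|^{-2}\leq C|z-z_\zeta|^{-2}$, where $z_\zeta$ is the common zero of the first two entries of $v_\zeta$. For $\zeta=0$ it is the metric $\diag(|z|^{-2},1)$ on $V$. Given a small $r$, join this metric to $\diag(1,1)$ on $r\leq|z|\leq\sqrt r$ through $\diag(|z|^{-2\chi},1)$, where $\chi$ is a cutoff function of $\log|z|/\log r$. On $\sqrt r\leq|z|\leq2\sqrt r$, pass to the Hermitian-Einstein metric of $V$ by an ordinary cutoff. The curvature on these annuli is $O(|z|^{-2})$ uniformly in $r$. Patching with the quotient metrics gives metrics on $F_\zeta$ whose mean curvature has $L^1$ norm at most $Cr+o(1)$ as $\zeta\to0$. By Lemma \ref{l:stable}, $F_\zeta$ is stable for some arbitrarily small $\zeta\ne0$. A twist by an element of $\Pic^0(X)$ makes its determinant trivial.
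\end{proof}

Fix such a bundle $\cE_0$, and let $D_0$ be its $\mathrm{SU}(2)$ HYM connection. The cokernel of $d^+_{D_0}$ is made up of $H^0(\End_0\cE_0)$, $H^2(\End_0\cE_0)$ and the conjugate of the latter (\cite[Section 6.4]{DK}). So $D_0$ is unobstructed. By the K\"ahler identities, the kernel of $L_{D_0}$ is $H^0(\End_0\cE_0\otimes K_X)=0$.

\subsection{Approximate solutions and linear estimates}

Fix a compact connected set $Q\subset U$ which contains $1$ and a neighbourhood of $t_0$. From now on $t\in Q$, and constants are independent of $t$ and of the small parameter $\ve>0$.

Choose holomorphic coordinates $z$ centred at a point $x_0\in X$ in which the metric is Euclidean up to $O(|z|^2)$. In a radial frame, $D_0$ has matrix $A_0=O(|z|)$. Pull $(W,\nabla^t)$ back by $z\mapsto z/\ve$. In the frame $f$ on $|z|\geq4\ve$, this connection has matrix $A_{\ve,t}=O(\ve^2|z|^{-3})$. Identifying the two frames gives an $\mathrm{SU}(2)$-bundle $E_\ve$ on $X$ with $c_2(E_\ve)=k+3$. Let $\chi$ be a cutoff function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define $\nabla_{\ve,t}$ to be the rescaled instanton on $|z|\leq\sqrt\ve$, to be $D_0$ outside $|z|\leq2\sqrt\ve$, and to be
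\[
d+\chi(|z|/\sqrt\ve)A_{\ve,t}+\big(1-\chi(|z|/\sqrt\ve)\big)A_0
\]
in between. It is holomorphic in $t$ and unitary for $t=1$.

We use the norms \eqref{norm} with $\rho=(\ve^2+\operatorname{dist}(\cdot,x_0)^2)^{1/2}$ and the connection $\nabla_{\ve,1}$. The form $F^+_{\nabla_{\ve,t}}$ is supported in $|z|\leq2\sqrt\ve$. On the inner ball it comes only from the error in the metric, so it is $O(|z|^2\ve^2\rho^{-4})=O(1)$. On the annulus it is also $O(1)$. Each derivative costs at most a factor $\rho^{-1}$. Together with the decay of $A_{\ve,t}$, this gives
\begin{equation}\label{error}
\|F^+_{\nabla_{\ve,t}}\|_{0,7/2}\leq C\ve^{7/4},\qquad\|\nabla_{\ve,t}-\nabla_{\ve,t'}\|_{1,1}\leq C|t-t'|.
\end{equation}
Write $d^+_t$ and $L_t$ for the operators of $\nabla_{\ve,t}$ on $\End_0E_\ve$-valued forms, and $(d_t^+)^*$ for the Hermitian adjoint. Adding to the connection a form $a$ with $\|a\|_{1,1}\leq1$ changes each of them by $O(\|a\|_{1,1})$ in operator norm on the weighted spaces below.

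\begin{lem}\label{l:uniform}
For small $\ve$ and $t\in Q$, the operators $d_t^+(d_t^+)^*:C^2_{3/2}\to C^0_{7/2}$ have uniformly bounded inverses. The same holds for $L_t$ when $t$ ranges over a compact subset of $Q\setminus\Sigma$.
\end{lem}

\begin{proof}
Let $T$ be either operator. It has the symbol of a multiple of the Laplacian, so its index is zero. The Schauder estimates on the balls $B(x,c\rho(x))$ give, uniformly,
\[
\|u\|_{2,3/2}\leq C\big(\|Tu\|_{0,7/2}+\sup\rho^{3/2}|u|\big).
\]
If the lemma fails, there are $\ve_j\to0$, $t_j\to t$ and $u_j$ such that $\|Tu_j\|_{0,7/2}\to0$ and $\rho^{3/2}|u_j|$ has maximum $1$, attained at a point $x_j$. After passing to a subsequence we are in one of three cases. In each of them the Schauder bound gives a nonzero limit $u$ in $C^2_{\mathrm{loc}}$.

(a) $\rho(x_j)$ is bounded below. Then $u$ solves the corresponding equation for $D_0$ on $X\setminus\{x_0\}$, and $u=O(|z|^{-3/2})$. The singularity is removable since $3/2<2$. But both operators are injective for $D_0$.

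(b) $\rho(x_j)\to0$ and $\rho(x_j)/\ve_j\to\infty$. Rescale by $\rho(x_j)$. The connection matrix $A$ satisfies $|z||A|\leq C(\ve_j^2|z|^{-2}+|z|^2)$, so the rescaled connections tend to the trivial one. The components of $u$ are harmonic on $\R^4\setminus\{0\}$ and bounded by $C|z|^{-3/2}$. They extend across $0$ and decay at infinity, so they vanish.

(c) $\rho(x_j)/\ve_j$ is bounded. Rescale by $\ve_j$. Then $u\in C^2_{3/2}$ solves the corresponding equation for $\nabla^t$ on $\R^4$. There $L(s\,dz_1\wedge dz_2)$ is a nonzero constant multiple of $(\Box_ts)\,dz_1\wedge dz_2$, so for the second operator we contradict $t\notin\Sigma$. For the first operator we integrate by parts over a ball of radius $R$. The boundary term is $O(R^{-1})$, so $(d^+)^*u=0$. This says that the pointwise adjoint $u^*$ is $\nabla^t$-closed, contradicting Lemma \ref{l:vanish}.
\end{proof}

\subsection{Exact solutions}

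\begin{prop}\label{p:glue}
There is a closed disc $\Delta\subset Q$ centred at $t_0$, with $\Delta\cap\Sigma=\{t_0\}$, such that for all small $\ve$ there is a continuous family $D_{\ve,t}$, $t\in Q$, of NHYM connections on $E_\ve$ with the following properties.
\begin{enumerate}
\item $\|D_{\ve,t}-\nabla_{\ve,t}\|_{1,1}\leq C\ve^{1/4}$.
\item $D_{\ve,t}$ is holomorphic in $t$ near $\Delta$, and $D_{\ve,1}$ is unitary.
\item $D_{\ve,t}$ is unobstructed and $D''_{\ve,t}$ is stable.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{error} and Lemma \ref{l:uniform} there is $r>0$ such that $d_t^+(d_{t'}^+)^*$ has a uniformly bounded inverse whenever $|t-t'|\leq r$. Choose a continuous map $t\mapsto t'$ of $Q$ to itself which moves points by at most $r$, fixes $1$, and equals $t_0$ near $t_0$. Take $\Delta$ so small that $t'=t_0$ near $\Delta$ and $\Delta\cap\Sigma=\{t_0\}$. Then
\[
P_t=(d_{t'}^+)^*\big(d_t^+(d_{t'}^+)^*\big)^{-1}:C^0_{7/2}\to C^1_{5/2}
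\]
is a uniformly bounded right inverse of $d_t^+$. It is continuous in $t$, holomorphic near $\Delta$, and preserves $\mathfrak{su}(2)$-valued forms for $t=1$.

The connection $D_{\ve,t}=\nabla_{\ve,t}+P_tv$ is NHYM when
\begin{equation}\label{fixed}
v=-F^+_{\nabla_{\ve,t}}-(P_tv\wedge P_tv)^+.
\end{equation}
Since $\rho\geq\ve$, we have
\[
\|a\|_{1,1}\leq\ve^{-3/2}\|a\|_{1,5/2},\qquad\|a\wedge b\|_{0,7/2}\leq C\ve^{-3/2}\|a\|_{1,5/2}\|b\|_{1,5/2}.
\]
By \eqref{error}, the right side of \eqref{fixed} maps a ball of radius $O(\ve^{7/4})$ in $C^0_{7/2}$ to itself, with Lipschitz constant $O(\ve^{1/4})$. Its fixed point gives (1). The fixed point is a uniform limit of iterates, which gives continuity and (2). With $P_tv=(d_{t'}^+)^*u$, equation \eqref{fixed} is a semilinear elliptic equation of second order for $u$. So the solution is smooth, and it is continuous in $t$ in the smooth topology.

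Put $D=D_{\ve,t}$. By (1), $d_D^+P_t=\mathrm{Id}+O(\ve^{1/4})$, so $D$ is unobstructed. The Chern connection of $D''$ for the metric of $E_\ve$ is $\nabla_{\ve,1}+\theta-\theta^*$, where $\theta=D''-\nabla''_{\ve,1}$ and $\|\theta\|_{1,1}\leq C$. Its curvature is bounded by $C\rho^{-2}\leq C\operatorname{dist}(\cdot,x_0)^{-2}$, which is integrable. Along any sequence $\ve_j\to0$, $t_j\in Q$, this connection converges to $D_0$ in $C^1_{\mathrm{loc}}(X\setminus\{x_0\})$. By dominated convergence its mean curvature tends to zero in $L^1$. Lemma \ref{l:stable} now gives stability for all $t\in Q$ once $\ve$ is small.
\end{proof}

\begin{prop}\label{p:zero}
For every sufficiently small $\ve$ there is $t\in\Delta$ such that $L_{D_{\ve,t}}$ is not invertible.
\end{prop}

\begin{proof}
Suppose that, for a sequence $\ve\to0$, these operators are invertible for all $t\in\Delta$. Their inverses are then holomorphic in $t$. On $\partial\Delta$ they are bounded independently of $\ve$, by Lemma \ref{l:uniform} and Proposition \ref{p:glue}(1). The maximum principle gives the same bound at $t_0$:
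\[
\|\xi\|_{2,3/2}\leq C\|L_{D_{\ve,t_0}}\xi\|_{0,7/2}.
\]
Apply this to $\xi=\ve^{-3/2}\tilde s(z/\ve)\,dz_1\wedge dz_2$, where $\tilde s$ is a smooth compactly supported section of $\End_0W$. Letting $\ve\to0$, we obtain on $\R^4$
\[
\sup\rho^{3/2}|\tilde s|\leq C\|\Box_{t_0}\tilde s\|_{0,7/2}.
\]
Take $\tilde s=\chi(|z|/R)s$, with $s$ from Proposition \ref{p:kernel}. Interior estimates give $|\nabla^is|=O(|z|^{-2-i})$, so the right side is $O(R^{-1/2})$. The left side is bounded below as $R\to\infty$, a contradiction.
\end{proof}

\section{Stable bundles with prescribed deformations}\label{sec:high}

In this section $X$ is projective of dimension $n\geq3$, and $\cO(1)$ is a very ample line bundle which need not be related to $\omega$. For a coherent sheaf $F$, let $R_F$ be the hull of its deformation functor $\Def(F)$. For a vector bundle this is the completed local ring of the Kuranishi space. As in \cite{Vak}, we compare singularities up to smooth factors: we write $R\sim R'$ if the two rings become isomorphic after finitely many formal variables are adjoined to each. Recall that $R_F$ is regular if $F$ belongs to a family with smooth base and surjective Kodaira-Spencer map.

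\begin{prop}\label{p:realize}
For every coherent sheaf $F$ with trivial determinant there is a stable vector bundle $\cE$ with trivial determinant such that $R_\cE\sim R_F$.
\end{prop}

We compare a sheaf with its syzygies. Related comparisons for simple vector bundles were made by Fantechi and Mir\'o-Roig (\cite{FM}). Stability will come from an elementary transformation along a divisor, a device that goes back to Maruyama (\cite{Mar}).

\begin{lem}\label{l:syzygy}
Let $0\to M\xrightarrow{\iota}V\to G\to0$ be an exact sequence of coherent sheaves with $V$ locally free and $\Ext^1(V,G)=\Ext^2(G,V)=0$. Then $R_M\sim R_V\widehat\otimes R_G$.
\end{lem}

\begin{proof}
The functor $\mathcal P$ of flat deformations of the sequence has a hull by Schlessinger's criterion. It suffices to show that its maps to $\Def(V)\times\Def(G)$ and to $\Def(M)$ are smooth. We use the standard obstruction theory for sheaves and their morphisms (\cite[Chapter IV]{Ill}). Let $A'\to A$ be a small extension of Artin local $\C$-algebras, and let $0\to M_A\to V_A\to G_A\to0$ be a deformation over $A$.

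Given lifts of $V_A$ and $G_A$, the obstruction to lifting the map between them lies in $\Ext^1(V,G)=0$. Any lift is surjective with flat kernel. So the first map is smooth.

Now let a lift of $M_A$ be given. Since $\Ext^2(G,V)=0$, the map
\[
\iota^*:\Ext^i(V,V)\to\Ext^i(M,V)
\]
is injective for $i=2$ and surjective for $i=1$. By naturality of obstruction classes, $\iota^*\mathrm{ob}(V_A)=\iota_*\mathrm{ob}(M_A)=0$. So $V_A$ lifts. The obstruction to lifting the inclusion lies in $\Ext^1(M,V)$. Changing the lift of $V_A$ by $e\in\Ext^1(V,V)$ changes this obstruction by $\pm\iota^*e$, so we can make it vanish. The lifted map is injective with flat cokernel. So the second map is smooth.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:realize}]
\emph{Step 1: a locally free sheaf.} The sheaf $F$ is a quotient of a sum of copies of some $\cO(-l)$. Each copy is a quotient of $\bigoplus_{j=0}^n\cO(-m_j)$ for any $m_j>l$, since $n+1$ general very ample divisors have no common point. So there is a surjection $V_0=\bigoplus_j\cO(-m_j)\to F$ in which all $m_j$ and all $|m_i-m_j|$, $i\neq j$, are as large as we wish. By Serre duality and Serre vanishing, we may assume that
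\[
\Ext^1(V_0,F)=0,\qquad\Ext^2(F,V_0)=H^{n-2}(F\otimes V_0^*\otimes K_X)^*=0,
\]
and that $H^1(\cO(m_i-m_j))=0$ for $i\neq j$. Here we use $n\geq3$. All first-order deformations of $V_0$ then come from twisting the summands by $\Pic^0(X)$, so $R_{V_0}$ is regular. By Lemma \ref{l:syzygy}, the kernel $F_1$ satisfies $R_{F_1}\sim R_F$.

After $n$ such steps the kernel is locally free. We can raise its rank by adding summands in the last step. We obtain a vector bundle $V$ of rank $r\geq n$ with $R_V\sim R_F$ and $\det V=\cO(k)$ for some $k$.

\emph{Step 2: an elementary transformation.} Embed $V$ in a sum of copies of some $\cO(p)$. Then every nonzero subsheaf of $V$ has slope at most $\mu_+=\deg\cO(p)$, where degrees are taken with respect to $\omega$. Choose a smooth irreducible $Y\in|\cO(d)|$, with $d\equiv k\pmod r$ so large that
\begin{equation}\label{degY}
\frac{\deg\cO(Y)}{r(r-1)}>\mu_+-\mu(V)
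\end{equation}
and $H^1(\cO(d))=H^1(\cO(-d))=H^2(\cO(-d))=0$. Put $G=\cO_Y(m)$. There is an exact sequence
\[
0\to H^1(\cO_Y)\to\Ext^1(G,G)\to H^0(N_{Y/X}).
\]
By our choice of $d$, we have $H^1(\cO_Y)=H^1(\cO_X)$, and the Hilbert scheme is smooth at $Y$. Moving $Y$ and twisting by $\Pic^0(X)$ thus gives a family with smooth base and surjective Kodaira-Spencer map. Hence $R_G$ is regular.

For large $m$ we have $\Ext^1(V,G)=\Ext^2(G,V)=0$, as in Step 1. Also $V^*\otimes G$ is then a globally generated bundle on $Y$ of rank $r>\dim Y$. So a general $\varphi:V\to G$ is surjective. Its kernel $M$ is locally free, $\det M=\cO(k-d)$, and $R_M\sim R_F$ by Lemma \ref{l:syzygy}.

\emph{Step 3: stability.} The slope $\mu_0=\mu(M)=\mu(V)-\deg\cO(Y)/r$ does not depend on $m$ or $\varphi$. Let $\mathcal S$ be the set of nonzero proper saturated subsheaves of $V$ of slope at least $\mu_0$. If $S'\in\mathcal S$ has rank $s$, then $\det S'=\cO(sp)(-Z)$ for an effective or zero divisor $Z$ of bounded $\omega$-volume. Any two K\"ahler metrics on $X$ are comparable, so the $\cO(1)$-degree of $Z$ is bounded too. By Grothendieck's lemma (\cite[Lemma 1.7.9]{HL}), the torsion-free quotients of $V$ whose $\cO(1)$-slope is bounded above form a bounded family. Hence $\mathcal S$ is parametrized by a constructible subset of finitely many Quot schemes. Let $e$ bound its dimension.

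Fix $m_0$ such that $V^*|_Y(m_0)$ is globally generated. Each $S'\in\mathcal S$ is a subbundle at the general point of $Y$, so some $\varphi_0:V\to\cO_Y(m_0)$ is nonzero on it. Multiplying $\varphi_0$ by sections of $\cO_Y(m-m_0)$ shows that the maps which kill $S'$ have codimension at least $h^0(\cO_Y(m-m_0))$ in $\Hom(V,G)$. For large $m$ this exceeds $e$. A general $\varphi$ is then nonzero on every member of $\mathcal S$.

For such $\varphi$, suppose that $S\subset M$ has rank $0<s<r$ and $\mu(S)\geq\mu_0$. Its saturation $S'$ in $V$ belongs to $\mathcal S$. So $\varphi(S')$ has rank one on $Y$, while $\varphi(S)=0$. It follows from \eqref{degY} that
\[
\mu(S)\leq\mu(S')-\frac{\deg\cO(Y)}s\leq\mu_+-\frac{\deg\cO(Y)}{r-1}<\mu_0,
\]
a contradiction. Thus $M$ is stable, and we take $\cE=M\otimes\cO((d-k)/r)$.
\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proof}

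\begin{proof}[Proof of Theorem \ref{thm:A}]
It is enough to find a connected subset of $\Mr$ which contains an HYM point and a point where $\Omega$ is degenerate. On the component $N$ containing this subset, the top power of $\Omega$ is then a holomorphic section of the canonical bundle which has a zero and is not identically zero.

Let $X$ be a surface. Smooth bundles of rank two with $c_1=0$ are classified by $c_2$. So any such $E$ with large $c_2$ is isomorphic to one of the bundles $E_\ve$ of Section \ref{sec:glue}, with $\ve$ as small as we like. By Proposition \ref{p:glue} and Lemma \ref{l:criterion}, the points $[D_{\ve,t}]$, $t\in Q$, form a connected subset of $\Mr$. It contains the HYM point $[D_{\ve,1}]$. By Proposition \ref{p:zero} and Lemma \ref{l:criterion}, $\Omega$ is degenerate at one of its points.

Let $X$ be projective with $n\geq3$, and let $F=\C_x\oplus\C_x$, where $\C_x$ is the skyscraper sheaf at a point $x$. A deformation of $F$ is given by $n$ commuting $2\times2$ matrices, and $R_F$ is the completion at $0$ of the scheme of such tuples. The traces are unconstrained. The trace-free parts form a $3\times n$ matrix, and the commutator equations are its $2\times2$ minors. So this scheme is the product of $\C^n$ and the affine cone over the Segre embedding of $\mathbb P^2\times\mathbb P^{n-1}$. It is normal and singular at $0$.

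These two properties are invariant under $\sim$ and pass from the completion to the analytic local ring. By Proposition \ref{p:realize}, there is a stable bundle with trivial determinant whose Kuranishi space $K$ is normal and singular at $0$. Take a small connected normal representative of $K$. By Proposition \ref{p:product}, $K_{\mathrm{reg}}\times\overline K_{\mathrm{reg}}$ is a connected open subset of $\Mr$ which contains HYM points. The germ $K\times\overline K$ is normal and singular, and $\Omega$ extends to an ambient manifold. Lemma \ref{l:volume}, applied to $\Theta=\Omega^{\dim K}$, shows that $\Omega$ is degenerate somewhere on this subset.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Say that a local ring has gap $\delta>0$ if its spectrum has two generically reduced irreducible components whose dimensions differ by $\delta$. This property is invariant under $\sim$. By excellence, it holds for an algebraic or analytic local ring if and only if it holds for the completion.

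Suppose that $\det F$ is trivial and $R_F$ has gap $\delta$. Let $K$ be the Kuranishi space of the bundle given by Proposition \ref{p:realize}. Arbitrarily near $0$, it has smooth points $s$ and $s'$ of dimensions $k$ and $k+\delta$, for some $k$. By Proposition \ref{p:product}, $(s,s')$ is a point of $\Mr$ of dimension $2k+\delta$. A neighbourhood of it is foliated by isotropic submanifolds of dimension $k+\delta$, which is more than half. So $\Omega$ is degenerate on this neighbourhood, and hence on the whole connected component. If $\delta$ is odd, that component has odd dimension. It remains to choose $F$.

(1) Let $F=I_x\oplus\C_x$, where $I_x$ is the ideal sheaf of $x$, and put $q=h^1(\cO_X)$. The sheaf $F$ is a flat limit of $\cO_X$, by scaling the extension $0\to I_x\to\cO_X\to\C_x\to0$. It is also a flat limit of the sheaves $F'=I_x\oplus\C_{x'}$ with $x'\neq x$.

Since $n\geq3$, we have $\Ext^1(I_x,\cO_X)=H^1(\cO_X)$. Applying $\Hom(I_x,\cdot)$ to the extension shows that the first-order deformations of $I_x$ are exactly those obtained by moving $x$ and twisting by $\Pic^0(X)$. There are no nontrivial extensions between $I_x$ and $\C_{x'}$ in either direction. So $F'$ is unobstructed, with $\dim\Ext^1(F',F')=q+2n$ and $\dim\Hom(F',F')=3$. The algebraic stack of coherent sheaves on $X$ is thus smooth of dimension $q+2n-3$ at $F'$. It is smooth of dimension $q-1$ at $\cO_X$. A smooth chart of this stack at $F$ therefore has gap $2n-2$. Its completed local ring is a power series ring over $R_F$, so $R_F$ has gap $2n-2$.

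(2) For $n\geq4$, the Hilbert scheme of $8$ points in $\C^n$ has exactly two irreducible components. They have dimensions $8n$ and $8n-7$, and both are generically smooth (\cite{CEVV}). The Hilbert scheme is connected, so they meet at some point $[Z]$. The map from deformations of the subscheme $Z$ to $\Def(\cO_Z)$ is smooth, since a generator of a module can always be lifted. Hence $R_{\cO_Z}$ has gap $7$. This ring depends only on the formal neighbourhood of the support, so we can transplant $Z$ to $X$ and take $F=\cO_Z$.
\end{proof}

\end{document}
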